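\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HL}{\mathcal H}
\newcommand{\HD}{\mathcal{HD}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\II}{\mathbf I}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BAR}{\operatorname{Bar}}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

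\begin{document}

\title[The full cohomology of homotopy string links]{Logarithmic integrals and the full cohomology of the space of homotopy string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq4$ we compute the rational cohomology of the space of homotopy string links in $\R^n$, in all degrees and for any number of strands. The answer is the cohomology of a complex of chord diagrams, and the comparison is made by integrals of Kontsevich type. We also prove that the Taylor tower of this space converges. For two strands, the Euler characteristics of the complex are the Genocchi numbers. It follows that the Betti numbers grow faster than exponentially and that the configuration space integrals of Koytcheff, Munson, and Voli\'c are not surjective in cohomology. This disproves a conjecture of Koytcheff and Voli\'c.
\end{abstract}

\maketitle
\tableofcontents

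\parskip=4pt
\parindent=0cm

\section{Introduction}

A homotopy string link is a map of $m$ copies of $\R$ into $\R^n$, standard near infinity, under which different copies have disjoint images. Let $\HL_m^n$ be the space of such maps. Koytcheff, Munson, and Voli\'c \cite{KMV} used configuration space integrals to build a map of differential graded algebras
$$
I_{\HL}\colon \HD^d_k\longrightarrow\Omega^{k(n-3)+d}(\HL_m^n)
$$
out of a complex of diagrams graded by \emph{defect} $d$ and \emph{order} $k$. For $n\geq4$ they showed that it is injective in cohomology in defect zero. Here we determine all of the cohomology. For every $n\geq4$ and $m\geq2$ (the space is contractible if $m=1$), we prove the following.

\begin{enumerate}
\item[(i)] There is an explicit complex $\F^d_k$ of chord diagrams, and integration gives a chain of quasi-isomorphisms of commutative differential graded algebras (CDGAs) between $\F\otimes\C$ and the de Rham complex of $\HL_m^n$. In particular
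$$
\Ho^j(\HL_m^n;\Q)\cong\bigoplus_{k(n-3)+d=j}\Ho^d(\F^*_k),
$$
and $\F$ determines the rational homotopy type of $\HL_m^n$ (Theorem \ref{T:Main}).
\item[(ii)] The Taylor tower of $\HL_m^n$ converges, that is, $\HL_m^n\to\mathrm T_\infty\HL_m^n$ is a weak equivalence (Theorem \ref{T:Tower}). The associated rational cohomology spectral sequence collapses at $E_2$ (Corollary \ref{C:Collapse}).
\item[(iii)] The sum of the Betti numbers of $\HL_m^n$ in degrees at most $N$ is $e^{\Theta(N\log N)}$, whereas the image of $I_{\HL}$ grows at most exponentially. So $I_{\HL}$ is never surjective in cohomology. For $m=2$ it fails to be surjective in degree $3n-8$ (Theorem \ref{T:Growth}).
\end{enumerate}

Koytcheff and Voli\'c \cite{KV} identified the defect zero classes with products of Milnor invariants, and conjectured that these classes exhaust the cohomology when $n\geq4$. By (iii) this is false, and it stays false if diagrams of all defects are allowed. Statement (ii) answers two questions of Munson and Voli\'c \cite{MV}, who constructed a cosimplicial model for the tower and its spectral sequence, and left convergence to $\HL_m^n$ and collapse open. The complex $\F$ is a multivariable form of the first page of their spectral sequence. What is new in (i) is that it computes the cohomology of the space itself. An earlier description of spaces of link maps, valid in a stable range, is due to Goodwillie and Munson \cite{GM}.

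For embeddings, the analogues of (i) and (ii) are known; see \cite{Sinha, LTV} for long knots and \cite{STT} for string links. Those results rest on the disjunction theorem of Goodwillie and Klein \cite{GK} and on the formality of the little disks operad. Neither applies directly to homotopy links. Restriction maps for link maps are not fibrations, and the relevant configuration spaces are those of complete multipartite graphs. Khoroshkin and Lyskov \cite{KL} prove formality for the graphical version of the little disks in dimensions one and two, and for chordal graphs in all dimensions, but most complete multipartite graphs are not chordal.

We replace these two ingredients as follows. First, we puncture only one strand at a time. Since a strand may cross itself, the punctures then do not interact. A general position argument, of the kind that gives the weak estimates for embeddings \cite{GKW}, then gives an estimate in homology that suffices even for $n=4$. Second, we write $\R^n=\R^{n-2}\times\C$ and integrate products of logarithmic forms in the $\C$ direction with Thom forms in the $\R^{n-2}$ direction. This is modeled on the Kontsevich integral \cite{K}, and it needs no free vertices and no compactifications. The idea of deducing formality in $\R^n$ from the case of the plane appears, in a different form, in \cite{BH}. We organize the integrals as in Chen's theory and its extension to mapping spaces \cite{Chen, GTZ}.

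The range $n\geq4$ in (i) is the largest possible, since $\HL_m^3$ has infinitely many components and so its $\Ho^0$ has uncountable dimension. We prove nothing further about $n=3$. We also do not determine the kernel of $I_{\HL}$ in positive defect.

\subsection{Organization of the paper}

\begin{itemize}
\item In Section \ref{S:Spaces}, we introduce spaces of punctured links and prove the disjunction estimate.
\item In Section \ref{S:Diagrams}, we define $\F$ and a quasi-isomorphic complex $\tF$ of diagrams decorated by Thom forms.
\item In Section \ref{S:Integrals}, we integrate decorated diagrams and prove (i).
\item In Section \ref{S:Tower}, we prove (ii).
\item In Section \ref{S:Size}, we compute Euler characteristics, bound the cohomology of $\HD$, and prove (iii).
\end{itemize}

\section{Spaces of homotopy string links and punctured links}\label{S:Spaces}

Throughout, $n\geq4$ and $m\geq2$.

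\subsection{A compact model}

In \cite{KMV}, the strands of an element of $\HL_m^n$ are smooth, and outside a compact set they run along $2m$ prescribed distinct rays from the origin of $\R^2\subset\R^n$. As usual, a compact family of links is understood to be standard outside a common compact set. Stacking makes $\HL_m^n$ an H-space. It is connected by general position.

Write points of $\R^n=\R^{n-2}\times\C$ as $x=(y,z)$, with the rays in the first factor. Let $p_i^0,p_i^1$ be the unit vectors along the two rays of the $i$th strand, and put
$$
D_i=\{(y,z):\langle y,p_j^\epsilon\rangle<1\text{ for all }j\neq i\text{ and }\epsilon=0,1\}.
$$
This is an open convex set that contains $p_i^0$, $p_i^1$, and the open unit ball. If $j\neq i$, no point of $D_i$ has $y=p_j^\epsilon$.

\begin{defin}
A \emph{pattern} is a tuple $K=(K_1,\dots,K_m)$ in which each $K_i$ is a subcomplex, containing $0$ and $1$, of a finite subdivision of $[0,1]$. We orient the edges from left to right and regard $K_i$ as a simplicial set. The strand $K_i$ is \emph{cut} if it is not all of $[0,1]$. A map of patterns is a tuple of simplicial maps fixing $0$ and $1$. It is an \emph{equivalence} if each of these maps is a homotopy equivalence.

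Let $\HL(K)$ be the space of tuples of continuous maps $f_i\colon K_i\to D_i$ with $f_i(\epsilon)=p_i^\epsilon$ for $\epsilon=0,1$ and with pairwise disjoint images. Let $\II$ be the pattern in which each strand is the single edge $[0,1]$.
\end{defin}

A subdivision of a pattern maps to it by an equivalence, which collapses all but one piece of each edge. A pattern whose strands are all cut maps by an equivalence to a discrete pattern.

A \emph{colored set} is a finite set $T=T^1\sqcup\dots\sqcup T^m$, where the elements of $T^i$ have color $i$. Its partial configuration space is
$$
C(T)=\{x\in(\R^n)^T: x_u\neq x_v\text{ whenever $u$ and $v$ have different colors}\}.
$$

\begin{lemma}\label{L:Model}\
\begin{enumerate}
\item[(a)] An equivalence $K\to K'$ induces a homotopy equivalence $\HL(K')\to\HL(K)$.
\item[(b)] If $K$ is discrete and $T^i=K_i-\{0,1\}$, then $\HL(K)\subset C(T)$ is a weak equivalence.
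\item[(c)] $\HL(\II)$ is weakly equivalent to $\HL_m^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), precomposing a strand with any continuous map preserves disjointness, so we may use homotopy inverses relative to $\{0,1\}$. For (b), $\HL(K)$ is the intersection of the cone $C(T)$ with a convex neighborhood of the origin, and any compact set can be scaled into that neighborhood.

For (c), by smooth approximation we may allow continuous maps in $\HL_m^n$. Parametrize the rays by arc length. Let $X_\rho$ be the space of homotopy links that are standard outside $[-\rho,\rho]$ and satisfy $f_i([-\rho,\rho])\subset\rho D_i$. These spaces increase with $\rho$, every compact family lies in one of them, and $X_1\cong\HL(\II)$. For $\rho<\rho'$, the maps $f\mapsto\mu f(\cdot/\mu)$ with $1\leq\mu\leq\rho'/\rho$ form a homotopy from the inclusion $X_\rho\to X_{\rho'}$ to a homeomorphism.
\end{proof}

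\subsection{A disjunction estimate}

Let $E_1,\dots,E_r$ be open edges in a \emph{single} strand of a pattern $K$, whose closures are disjoint from each other and from $\{0,1\}$. For $S\subset\{1,\dots,r\}$, let $K_S$ be obtained from $K$ by removing the $E_s$ with $s\in S$.

\begin{prop}\label{P:Disjunction}
For every $j\geq1$, the total homotopy fiber of the cube of spectra $S\mapsto\Sigma^\infty_+\big(\HL(K_S)^j\big)$ has no homotopy groups below degree $r(n-3)$.
\end{prop}

\begin{proof}
Say the edges lie in $K_1$. In the convex space of all tuples $f_i\colon K_i\to D_i$ with the prescribed end points, let $X_S$ be the open subset of those whose restriction to $K_S$ lies in $\HL(K_S)$. Restriction $X_S\to\HL(K_S)$ is natural in $S$. It is a homotopy equivalence, with inverse given by linear extension over the missing edges.

Put $Y=X_{\{1,\dots,r\}}$, and let $Y_s\subset Y$ be the open set where $f_1(\overline E_s)$ misses the other strands. No condition relates two points of the first strand, so
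$$
X_S^j=Y^j\cap\bigcap_{s\notin S}Y_s^j .
$$
By Mayer--Vietoris, the total cofiber of the cube is therefore the suspension spectrum of the pair $(Y^j,\bigcup_sY_s^j)$. The total fiber is its $r$-fold desuspension. So it suffices to show that this pair is $(r(n-2)-1)$-connected.

Let $F=(F^1,\dots,F^j)$ be a map of $(\mathbb D^a,\partial\mathbb D^a)$ into the pair, with $a<r(n-2)$. Since the sets involved are open, we may assume that $F$ is smooth on the product of $\mathbb D^a$ with each closed edge. Choose functions $\eta_s$ on $K_1$ that have disjoint supports, vanish at $0$ and $1$, and equal $1$ on $\overline E_s$. For $v\in(\R^n)^r$, add $\sum_s\eta_sv_s$ to the first strand of every $F^l$. For small $v$ this is a homotopy of maps of pairs.

Suppose the new map sends $b\in\mathbb D^a$ outside $\bigcup_sY_s^j$. Then for each $s$ there are an index $l$, a point $t_s\in\overline E_s$, and a point $t_s'$ of another strand with
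$$
v_s=F^{l}_b(t'_s)-F^{l}_b(t_s).
$$
The vectors $v$ for which this happens lie in finitely many smooth images of manifolds of dimension at most $a+2r<nr$. They form a set of measure zero, so some small $v$ moves $F$ into $\bigcup_sY_s^j$.
\end{proof}

\section{Diagram complexes for the space of homotopy string links}\label{S:Diagrams}

\subsection{The complex of chord diagrams}

For a colored set $T$, let $\B(T)$ be the graded-commutative $\Q$-algebra with generators $e_{uv}$ of degree $n-1$, one for each ordered pair $u,v$ of different colors. The relations are $e_{vu}=(-1)^ne_{uv}$, $e_{uv}^2=0$, and
\begin{equation}\label{E:Cycle}
\sum_{j=1}^r(-1)^{(n-1)j}\,e_{u_1u_2}\cdots\widehat{e_{u_ju_{j+1}}}\cdots e_{u_ru_1}=0
\end{equation}
for every cycle $u_1,\dots,u_r,u_{r+1}=u_1$ of length $r\geq3$ in which consecutive vertices have different colors. Multiplying \eqref{E:Cycle} by an edge of the cycle shows that a monomial vanishes unless its edges form a forest. The number of edges is called the \emph{order}.

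A \emph{partial map} $\phi\colon T\to T'$ is a color-preserving map defined on a subset of $T$. It sends $e_{uv}$ to $e_{\phi(u)\phi(v)}$, or to $0$ if this is undefined. This makes $\B$ a functor (see also Lemma \ref{L:Thom}).

\begin{defin}
Let $R$ be a functor from colored sets and partial maps to CDGAs, and let $K$ be a pattern. For $q=(q_1,\dots,q_m)$, let $K^\circ_q$ be the colored set whose elements of color $i$ are the $q_i$-simplices of $K_i$, other than those that are constant at $0$ or $1$. Simplicial operators act by partial maps, so $q\mapsto R(K^\circ_q)$ is an $m$-fold simplicial CDGA. Let $\CH(K;R)$ be its total complex modulo degenerate elements, with the shuffle product. An element $b\in R(K^\circ_q)$ has total degree $|b|-|q|$, where $|q|=\sum q_i$. We think of it as $[\Delta^q]\otimes b$, where $\Delta^q=\prod_i\Delta^{q_i}$, and take all signs from the Koszul rule.
\end{defin}

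This is Pirashvili's higher Hochschild complex \cite{Pir}, in $m$ variables, of the pointed simplicial sets $K_i/\{0,1\}$. It takes weak equivalences to quasi-isomorphisms in each variable. (Resolving $R$ by the projective functors $X\mapsto\Q[X^j]$ reduces this to the homotopy invariance of $\Ho_*(X^j)$.) Hence an equivalence of patterns induces a quasi-isomorphism on $\CH(-;R)$.

\begin{defin}
Put $\F=\CH(\II;\B)$.
\end{defin}

Concretely, $\II_q^\circ$ consists of $q_i$ ordered vertices on the $i$th segment, for each $i$. So $\F$ is spanned by chord diagrams on $m$ segments in which every chord joins different segments, every vertex lies on at least one chord, and the chords form a forest. These are taken modulo \eqref{E:Cycle}. The differential is the alternating sum of the contractions of arcs between consecutive vertices of a segment.

A diagram with $k$ chords has order $k$, defect $d=2k-|q|$, and degree $k(n-3)+d$, as in \cite{KMV}. We write $\F_k^d$ for the span of such diagrams. For $k\geq1$ we have $0\leq d\leq k-1$, so $\F$ is finite dimensional in each degree.

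\begin{example}\label{Ex:Three}
Take $m=2$ and $k=3$. In defect $0$ there are six matchings. In defect $1$ there are twelve diagrams, each consisting of a path of length two and a separate chord. In defect $2$ there are two stars and four paths of length three. The four paths are the spanning trees of a square and satisfy one relation \eqref{E:Cycle}. So the Euler characteristic of $\F_3^*$ is $6-12+5=-1$.
\end{example}

\subsection{Diagrams decorated by Thom forms}

A \emph{flat} of $T$ is a subspace $U\subset\R^T$ spanned by vectors $u-v$ with $u,v$ of different colors. Its \emph{support} $\supp U$ is the set of elements of $T$ that occur in these vectors. Thus $|\supp U|\leq2\dim U$.

Let $O(T)$ be the complex algebra generated by the rational forms
$$
\omega_{uv}=\frac1{2\pi i}\,d\log(z_u-z_v)
$$
on $\C^T$, for $u,v$ of different colors. We use the following facts \cite{OT}.
\begin{itemize}
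\item $O(T)$ is the Orlik--Solomon algebra. It has the presentation of $\B(T)\otimes\C$ with $n$ replaced by $2$.
\item $O(T)=\bigoplus_UO_U$, where $O_U$ is spanned by the products $\omega_G$ over forests $G$ whose edge vectors $u-v$ form a basis of $U$.
\item The Orlik--Solomon algebra is defined for any finite simple graph $\Gamma$. Its Poincar\'e polynomial satisfies $P_\Gamma(t)=P_{\Gamma-e}(t)+tP_{\Gamma/e}(t)$, and $s^{|V(\Gamma)|}P_\Gamma(-1/s)$ is the chromatic polynomial of $\Gamma$.
\end{itemize}

\begin{defin}
Put $V_U=\operatorname{Hom}(U,\R^{n-2})$ and
$$
\tB(T)=\bigoplus_U O_U\otimes\Omega_c^*(V_U),
$$
where $\Omega^*_c$ denotes compactly supported forms. The summand $U$ has order $\dim U$, and the differential acts on the second factor. The product of the summands $U$ and $U'$ is zero unless $U\cap U'=0$. In that case it is given by the product $O_U\otimes O_{U'}\to O_{U+U'}$ and the external product of forms on $V_{U+U'}=V_U\times V_{U'}$.

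A partial map $\phi$ acts on the summand $U$ by zero unless it is defined on $\supp U$ and its linear extension is injective on $U$. In that case it acts through the isomorphism $U\cong\phi(U)$. Put $\tF(K)=\CH(K;\tB)$ and $\tF=\tF(\II)$.
\end{defin}

\begin{lemma}\label{L:Thom}
There is a natural quasi-isomorphism of CDGAs $\tB(T)\to\B(T)\otimes\C$. It induces a quasi-isomorphism $\tF\to\F\otimes\C$.
\end{lemma}

\begin{proof}
The compactly supported cohomology of $V_U$ is a line in the top degree. Projection to it is a natural multiplicative quasi-isomorphism
$$
\tB(T)\longrightarrow\bigoplus_UO_U\otimes\Ho_c^{\rm top}(V_U).
$$
Choose a compactly supported top form $\theta$ on $\R^{n-2}$ with integral $1$. We claim that $e_{uv}\mapsto\omega_{uv}\otimes[\theta(y_u-y_v)]$ identifies $\B(T)\otimes\C$ with the target.

For a forest $G$ with ordered, oriented edges, the class $[G]$ of $\prod\theta(y_u-y_v)$ generates $\Ho_c^{\rm top}(V_U)$. The monomial $e_G$ goes to $\pm\omega_G\otimes[G]$, with a sign that depends only on the order. Reversing an edge or transposing two edges multiplies $[G]$ by $(-1)^n$. Now let $G_j$ be obtained from a graph with a single cycle by deleting the $j$th edge of that cycle. The edge vectors of the cycle sum to zero, so the bases given by $G_j$ and $G_{j+1}$ differ by a matrix of determinant $-1$. Hence $[G_{j+1}]=(-1)^n[G_j]$. Thus the relations among the $e_G$ correspond exactly to those among the $\omega_G$, which proves the claim.

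The last statement follows because each order of $\tF$ and $\F$ occupies only finitely many simplicial degrees.
\end{proof}

\section{Logarithmic integrals and cohomology of homotopy string links}\label{S:Integrals}

\subsection{Differential forms}

Let $X$ be $\HL(K)$ or $C(T)$. A simplex $\Delta^\ell\to\HL(K)$ is called smooth if its adjoint is smooth on the product of $\Delta^\ell$ with each closed cell of $K$. The smooth simplices form a simplicial set weakly equivalent to $X$, as one sees by covering $X$ with convex open sets. Let $\Omega^*(X)$ be the algebra of compatible families of complex-valued smooth forms on the smooth simplices. It is naturally quasi-isomorphic to the complex of singular cochains \cite[\S\S10--11]{FHT}.

We will need to shrink the supports of Thom forms. Define $\hO^*(X)$ in the same way as $\Omega^*(X)$, but assign to each $\ell$-simplex an element of
$$
\operatorname*{colim}_{\delta\to0}\ \Omega^*\big(\Delta^\ell\times(0,\delta)\big).
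$$
The coordinate on $(0,\delta)$ is written $\lambda$. These algebras satisfy the Poincar\'e lemma. They are also extendable, since the usual extension of forms from $\partial\Delta^\ell$ to $\Delta^\ell$ works with a parameter. A levelwise quasi-isomorphism of extendable simplicial cochain complexes induces a quasi-isomorphism on every simplicial set \cite[Proposition 10.5]{FHT}. So $\Omega^*(X)\to\hO^*(X)$ is a quasi-isomorphism.

\subsection{Forms on partial configuration spaces}

Let $b=\omega\otimes\varphi\in O_U\otimes\Omega_c^*(V_U)$, and let $x=(y,z)\colon M\to C(T)$ be a smooth map from a compact manifold with corners. Regard $y$ as a linear map $\R^T\to\R^{n-2}$, so that $y|_U\in V_U$. Define
\begin{equation}\label{E:Integrand}
x^*\alpha(b)=\omega(z)\wedge\varphi\big(\lambda^{-1}y|_U\big).
\end{equation}
Suppose $u,v$ have different colors and $u-v\in U$. On the support of the second factor, $|y_u-y_v|$ is at most a constant times $\lambda$, while $|x_u-x_v|$ is bounded below on $M$. So for small $\lambda$ this support avoids the poles of $\omega$, and \eqref{E:Integrand} is a smooth form on $M\times(0,\delta)$. The forms $\omega$ are closed, and $O_U\cdot O_{U'}=0$ when $U\cap U'\neq0$. Hence we obtain a map of CDGAs $\alpha\colon\tB(T)\to\hO^*(C(T))$.

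\begin{prop}\label{P:Local}
The map $\alpha$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
For small $\lambda$, the form $\frac1{2\pi i}d\log z\wedge\theta(y/\lambda)$ has integral $\pm1$ over the boundary of $\{|y|\leq1,|z|\leq1\}$. So $\alpha$ takes $e_{uv}$ to the pullback, along $x_u-x_v$, of a generator of $\Ho^{n-1}(\R^n-0)$. By Lemma \ref{L:Thom}, it suffices to show that these classes generate $\Ho^*(C(T))$, and that this algebra has the same dimension as $O(T)$.

We recall the standard induction, which applies to the space $C_\Gamma$ of configurations in which adjacent vertices of a graph $\Gamma$ are distinct. For an edge $e=uv$, the complement of $C_\Gamma$ in $C_{\Gamma-e}$ is a closed submanifold of codimension $n$, namely $C_{\Gamma/e}$. There is a Gysin sequence
$$
\cdots\to\Ho^j(C_{\Gamma-e})\to\Ho^j(C_\Gamma)\to\Ho^{j-n+1}(C_{\Gamma/e})\to\cdots,
$$
whose second map takes $e_{uv}\gamma$ to $\pm\gamma|_{C_{\Gamma/e}}$ for $\gamma\in\Ho^*(C_{\Gamma-e})$. By induction, every class on $C_{\Gamma/e}$ is such a restriction. So the sequence breaks into short exact sequences. Therefore the edge classes generate $\Ho^*(C_\Gamma)$, and its Poincar\'e polynomial is $P_\Gamma(t^{n-1})$.
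\end{proof}

The next lemma accounts for all the boundary terms of our integrals.

\begin{lemma}\label{L:Faces}
Let $\phi\colon T\to T'$ be a partial map, and let $x\colon M\to C(T)$ and $x'\colon M\to C(T')$ be smooth, with $M$ compact and $x_u\in D_i$ for all $u\in T^i$. Suppose that $x_u=x'_{\phi(u)}$ when $\phi(u)$ is defined, and that for every other $u\in T^i$ the map $x_u$ is constant at $p_i^0$ or $p_i^1$. Then $x^*\alpha(b)=x'^*\alpha(\phi b)$ for all $b\in\tB(T)$.
\end{lemma}

\begin{proof}
Let $b=\omega\otimes\varphi$ lie in the summand $U$. If $\phi$ is defined on $\supp U$ and injective on $U$, the two sides agree by definition. In the other two cases $\phi b=0$, and we must show that $x^*\alpha(b)=0$.

Suppose $\phi$ is defined on $\supp U$ but is not injective on $U$. For each forest $G$ spanning $U$, the linear forms $z'_{\phi(u)}-z'_{\phi(v)}$ given by its edges are then dependent. So $\omega_G(z)=0$.

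Suppose $\phi$ is undefined at some $u\in\supp U$. Choose $v$ of another color $j$ with $u-v\in U$. Since $x_v\in D_j$ and $x_u$ is an end point of a different strand, $y_u\neq y_v$ everywhere on $M$. By compactness, $\varphi(\lambda^{-1}y|_U)=0$ for small $\lambda$.
\end{proof}

\subsection{Integration is a map of differential graded algebras}

Each $u\in K^\circ_q$ of color $i$ is an affine map $u\colon\Delta^{q_i}\to K_i$. So a smooth simplex $\sigma\colon\Delta^\ell\to\HL(K)$ gives a smooth evaluation map
$$
ev\colon\Delta^q\times\Delta^\ell\longrightarrow C(K_q^\circ),\qquad ev(t,s)_u=\sigma(s)_i\big(u(t_i)\big).
$$
For $b\in\tB(K^\circ_q)$, define the value of $J_K(b)$ on $\sigma$ to be the fiber integral
$$
J_K(b)_\sigma=\int_{\Delta^q}ev^*\alpha(b),
$$
with the sign of the slant product with $[\Delta^q]$. For $K=\II$, this is the integral of \eqref{E:Integrand} over all positions of the vertices on their strands, in the given order. For a single chord it represents the linking class.

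\begin{prop}
$J_K\colon\tF(K)\to\hO^*(\HL(K))$ is a map of CDGAs, natural in $K$.
\end{prop}

\begin{proof}
By Lemma \ref{L:Faces}, pulling $ev^*\alpha(b)$ back along a face or degeneracy map of simplices has the same effect as applying the corresponding simplicial operator to $b$. For degeneracies, this shows that the integrand of a degenerate element is pulled back from a product of simplices of smaller dimension, so its integral is zero. For faces, it shows by Stokes' Theorem that $J_K$ is a chain map.

By Fubini's Theorem, $J_K(b)J_K(b')$ is an integral over $\Delta^q\times\Delta^{q'}$. Decompose each $\Delta^{q_i}\times\Delta^{q'_i}$ into simplices indexed by shuffles. The two projections restrict to iterated degeneracies on each piece, and $\alpha$ is multiplicative. So the pieces contribute the terms of $J_K$ applied to the shuffle product. Naturality in $K$ is another instance of Lemma \ref{L:Faces}.
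\end{proof}

\subsection{Integration is a quasi-isomorphism}

We first prove an algebraic counterpart of Proposition \ref{P:Disjunction}, with the same notation $K_S$. Note that $\tF(K_S)$ is a subcomplex of $\tF(K)$.

\begin{lemma}\label{L:AlgCube}
The total cofiber of the cube $S\mapsto\tF(K_S)$ has no cohomology below degree $r(n-3)/2$.
\end{lemma}

\begin{proof}
As a vector space, $\tF(K)$ is the direct sum of the summands $O_U\otimes\Omega^*_c(V_U)$ over the nondegenerate flats $U$ of the sets $K_q^\circ$. Here $U$ is degenerate if, for some color, all elements of $\supp U$ of that color lie in the image of one degeneracy operator. A $q_i$-simplex of a graph lies in the image of all but at most one of the $q_i$ degeneracy operators. So a nondegenerate flat of dimension $k$ satisfies
$$
|q|\leq|\supp U|\leq2k.
$$

The summand $U$ lies in $\tF(K_S)$ exactly when no simplex in $\supp U$ maps onto an edge $\overline E_s$ with $s\in S$. So the total cofiber is quasi-isomorphic to the quotient of $\tF(K)$ spanned by the flats whose support involves every $E_s$. Such a flat has $2k\geq r$. Its summand has cohomology, for the internal differential, only in total degree
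$$
k(n-1)-|q|\geq k(n-3)\geq r(n-3)/2 .
$$
The filtration by $|q|$ is finite in each order, so the lemma follows.
\end{proof}

\begin{prop}\label{P:Quasi}
$J_K$ is a quasi-isomorphism for every pattern $K$.
\end{prop}

\begin{proof}
Let $Q(K)$ be the mapping cone of $J_K$. An equivalence of patterns induces a quasi-isomorphism on $Q$, by Lemma \ref{L:Model}(a) and the homotopy invariance of $\CH$. We show that $Q(K)$ is acyclic by induction on the number of uncut strands.

If all strands are cut, we may assume that $K$ is discrete. Then $\tF(K)=\tB(T)$, where $T$ is the set of vertices other than end points, and $J_K$ is the restriction of $\alpha$ to $\HL(K)$. The claim follows from Proposition \ref{P:Local} and Lemma \ref{L:Model}(b).

Otherwise, fix $r\geq1$ and subdivide an uncut strand so that it contains edges $E_1,\dots,E_r$ as in Proposition \ref{P:Disjunction}. For $S\neq\emptyset$, the pattern $K_S$ has fewer uncut strands, so $Q(K_S)$ is acyclic. Hence $Q(K)$ is quasi-isomorphic to the total cofiber of $S\mapsto Q(K_S)$. This is the cone of a map from the total cofiber of $S\mapsto\tF(K_S)$ to that of $S\mapsto\hO^*(\HL(K_S))$.

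The first of these has no cohomology below degree $r(n-3)/2$, by Lemma \ref{L:AlgCube}. The second is dual to the total fiber of the cube of singular chains. So it has no cohomology below degree $r(n-3)$, by Proposition \ref{P:Disjunction} with $j=1$. Thus $\Ho^a(Q(K))=0$ for $a+1<r(n-3)/2$. Since $n\geq4$ and $r$ is arbitrary, $Q(K)$ is acyclic.
\end{proof}

\begin{thm}\label{T:Main}
For $n\geq4$ and $m\geq2$, the maps
$$
\F\otimes\C\longleftarrow\tF\stackrel{J_\II}{\longrightarrow}\hO^*(\HL(\II))\longleftarrow\Omega^*(\HL(\II))
$$
are quasi-isomorphisms of CDGAs. There is an isomorphism of graded algebras $\Ho^*(\HL_m^n;\Q)\cong\Ho^*(\F)$. Rationally, $\HL_m^n$ is a product of Eilenberg--Mac Lane spaces, and $\pi_*(\HL_m^n)\otimes\Q$ is dual to the space of indecomposables of $\Ho^*(\F)$.
\end{thm}

\begin{proof}
The first statement combines Lemma \ref{L:Thom} and Proposition \ref{P:Quasi}. By Lemma \ref{L:Model}(c), it gives the isomorphism of algebras over $\C$, and shows that the Betti numbers are finite.

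A connected H-space with finite Betti numbers is rationally a product of Eilenberg--Mac Lane spaces, and its rational cohomology is free on the dual of its rational homotopy. Lifts of a basis for the indecomposables of $\Ho^*(\F)$ generate that algebra. They generate it freely, since they do so after tensoring with $\C$. So $\Ho^*(\F)$ and $\Ho^*(\HL_m^n;\Q)$ are both free, with the same number of generators in each degree.
\end{proof}

\section{Convergence of the Taylor tower}\label{S:Tower}

In each strand of $\II$, choose an infinite sequence of open intervals whose closures are disjoint and lie in $(0,1)$. For a tuple $S=(S_1,\dots,S_m)$ of finite nonempty sets of indices, let $\II_S$ be the pattern obtained by removing the corresponding intervals. By \cite[Section 3]{MV}, the limit of the multivariable Taylor tower is
$$
\mathrm T_\infty\HL_m^n=\holim_S\HL(\II_S).
$$
(In \cite{MV} the strands lie in a cube rather than in the sets $D_i$. This does not change the diagram up to weak equivalence.) We base all these spaces at a fixed element of $\HL(\II)$.

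Proposition \ref{P:Disjunction} is a stable statement. To pass to spaces, we use two facts about the Goodwillie tower $\{P_j\}$ of the identity functor of based spaces.
\begin{itemize}
\item $P_0$ is trivial, and there are natural fibration sequences
$$
P_j(X)\to P_{j-1}(X)\to\Omega^\infty\Sigma L_j(X),\qquad L_j(X)=(\partial_j\wedge X^{\wedge j})_{h\Sigma_j},
$$
where $\partial_j$ is a finite spectrum with an action of $\Sigma_j$ \cite{G3, J}.
\item If $X$ is connected and nilpotent, then $X\to\holim_jP_j(X)$ is a weak equivalence \cite{AK}.
\end{itemize}

\begin{thm}\label{T:Tower}
For $n\geq4$ and $m\geq2$, the map $\HL(\II)\to\mathrm T_\infty\HL_m^n$ is a weak equivalence.
\end{thm}

\begin{proof}
Fix $j$, and let $K$ be a pattern whose $i$th strand is uncut. For a finite set $S_i$ of indices, let $K_{S_i}$ be obtained by removing the corresponding intervals from that strand.

The spectrum $\Sigma^\infty X^{\wedge j}$ is a natural retract of $\Sigma_+^\infty X^j$. Smashing with $\partial_j$ and taking homotopy orbits commute with total fibers of cubes of spectra, and lower connectivity by an amount that depends only on $j$. By Proposition \ref{P:Disjunction}, the connectivity of
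$$
L_j(\HL(K))\longrightarrow\holim_{\emptyset\neq S_i\subset\{1,\dots,r\}}L_j(\HL(K_{S_i}))
$$
therefore tends to infinity with $r$. So the map to the homotopy limit over all finite nonempty $S_i$ is an equivalence. Applying this to the $m$ strands in turn gives
$$
L_j(\HL(\II))\simeq\holim_SL_j(\HL(\II_S)).
$$
Homotopy limits commute with $\Omega^\infty\Sigma$ and with homotopy fibers. So, by induction on $j$, the same equivalence holds for $P_j$, and hence for $\holim_jP_j$.

Finally, $\HL(\II)$ is nilpotent because it is weakly equivalent to a connected H-space. Each $\HL(\II_S)$ is weakly equivalent to some $C(T)$ by Lemma \ref{L:Model}, and so is simply connected. The Goodwillie tower thus converges on all of these spaces, and the theorem follows.
\end{proof}

Munson and Voli\'c \cite{MV} construct a spectral sequence that converges to the cohomology of $\mathrm T_\infty\HL_m^n$ for $n\geq4$. Its first page is the normalized complex of the diagonal of the multisimplicial vector space $q\mapsto\Ho^*(C(\II^\circ_q))$.

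\begin{cor}\label{C:Collapse}
For $n\geq4$, this spectral sequence converges to the cohomology of $\HL_m^n$. With rational coefficients it collapses at $E_2$.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{T:Tower}. By Lemma \ref{L:Thom}, Proposition \ref{P:Local}, and the Eilenberg--Zilber Theorem, $E_2\cong\Ho^*(\F)$. By Theorem \ref{T:Main}, the abutment has the same finite dimension in each degree.
\end{proof}

\section{The size of the cohomology and the image of configuration space integrals}\label{S:Size}

\subsection{Euler characteristics for two strands}

Generating functions for Euler characteristics in the case of embedded string links were found in \cite{STT2}. For homotopy links with two strands, the answer is a classical sequence. Let $B_j$ denote the Bernoulli numbers.

\begin{prop}\label{P:Euler}
Let $m=2$ and $\chi_k=\sum_d(-1)^d\dim\Ho^d(\F_k^*)$. For $k\geq1$,
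$$
\chi_k=2(2^{k+1}-1)B_{k+1}.
$$
Thus $\chi_1,\chi_3,\chi_5,\chi_7,\ldots=1,-1,3,-17,\ldots$ are the Genocchi numbers, up to sign, and $|\chi_k|\sim4(k+1)!/\pi^{k+1}$ for odd $k$.
\end{prop}

\begin{proof}
Let $T$ have $p$ elements of the first color and $q$ of the second. Let $b_k(p,q)$ be the dimension of the order $k$ part of $\B(T)$, and let $\bar b_k(p,q)$ be the dimension of its summand with no isolated vertices. Then $\chi_k=\sum_{p,q}(-1)^{p+q}\bar b_k(p,q)$.

The chromatic polynomial of the complete bipartite graph on $T$ is $\sum_k(-1)^kb_k(p,q)s^{p+q-k}$. In a proper labeling of its vertices, each of the $s$ labels is used on at most one side. So these polynomials have exponential generating function $(e^x+e^y-1)^s$. Put $h(x,y)=\log(e^x+e^y-1)$, and replace $(s,x,y)$ by $(-1/u,ux,uy)$. Splitting off the isolated vertices gives
$$
e^{-h(ux,uy)/u}=e^{-x-y}\sum_{k,p,q}\bar b_k(p,q)\,u^k\,\frac{(-x)^p}{p!}\frac{(-y)^q}{q!}.
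$$
For each $k$ the sum over $p$ and $q$ is finite. Since $\int_0^\infty e^{-x}x^p\,dx=p!$, the integral over $[0,\infty)^2$ of the coefficient of $u^k$ is $\chi_k$.

On this quadrant we have $h(ux,uy)/u\geq(x+y)/2$ for $u\geq0$. The partial derivatives of $h$ of positive order are polynomials in $h_x,h_y\in(0,1]$, so they are bounded. Hence the $u$-derivatives of $h(ux,uy)/u$ are bounded by polynomials in $x$ and $y$, and we may differentiate under the integral sign. Thus
$$
\Phi(u)=\int_0^\infty\!\!\int_0^\infty e^{-h(ux,uy)/u}\,dx\,dy
$$
is smooth for $u\geq0$, with Taylor series $\sum\chi_ku^k$ at $0$.

For $u>0$, substitute $a=e^{ux}$ and $c=e^{ux}+e^{uy}-1$, and then $c=e^v$. This gives
$$
\Phi(u)=\frac1{u^2}\int_1^\infty c^{-1/u}\int_1^c\frac{da}{a(c+1-a)}\,dc
=\frac1{u^2}\int_0^\infty e^{-v/u}\,\frac{2ve^v}{e^v+1}\,dv .
$$
Near $v=0$ we have
$$
\frac{2ve^v}{e^v+1}=v+\sum_{j\geq2}2(2^j-1)B_j\frac{v^j}{j!}.
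$$
By Watson's Lemma, the term $v^j/j!$ contributes $u^{j-1}$ to the expansion of $\Phi$, which gives the formula. The asymptotics follow from $|B_{2j}|\sim2(2j)!/(2\pi)^{2j}$.
\end{proof}

The value $\chi_3=-1$ agrees with Example \ref{Ex:Three}.

\subsection{The cohomology of the complex $\HD$}

We first describe $\HD$ in the language of Section \ref{S:Diagrams}. Consider graphs with a colored set $T$ of external vertices and any number of free vertices. Free vertices must be at least trivalent and joined by a path to $T$. Loops are excluded, and graphs with multiple edges are zero. The \emph{grafts} of such a graph are the pieces into which its edges fall when the graph is cut open at $T$. The \emph{support} of a graft is the set of external vertices that it meets. Call a subset of $T$ \emph{rainbow} if its elements have distinct colors.

Let $\A(T)$ be the real span of the oriented graphs all of whose grafts have rainbow support. It is a CDGA under gluing along $T$, and its differential contracts edges that meet a free vertex. It is graded by order, which is the number of edges minus the number of free vertices. Every graft has positive order.

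The condition on grafts is equivalent to the condition on paths that defines $\HD$ in \cite[Section 3]{KMV}. Contraction of arcs is the simplicial differential. So $\HD=\CH(\II;\A)$, with the signs dictated by orientations of configuration spaces. If $T$ is itself rainbow, then $\A(T)$ is Kontsevich's algebra of admissible diagrams, and projection to graphs without free vertices induces a quasi-isomorphism $\A(T)\to\Ho^*(C(T);\R)$ \cite[Chapter 8]{LV}.

\begin{prop}\label{P:HD}
For each $m$ and $n$ there is a constant $c$ such that the order $k$ part of $\Ho^*(\HD)$ has dimension at most $c^k$. If $m=2$, then $\dim\Ho^j(\HD)\leq\dim\Ho^j(\Omega^2S^{n-1};\R)$ for all $j$.
\end{prop}

\begin{proof}
For a complex $R$ graded by order, put $h_R(u)=\sum_k\dim\Ho^*(R_k)u^k$. Call $R$ \emph{small} if $h_R$ has a positive radius of convergence. Tensor products of small complexes are small. Suppose $R$ is a small CDGA equal to $\R$ in order zero, and $M$ is a small $R$-module. Then the bar construction $\BAR(M,R,\R)$ is small, since its series is bounded coefficientwise by $h_M/(2-h_R)$. In particular, the iterated bar constructions $\BAR^j(R)$ are small.

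For a nonempty rainbow set $S$, let $\A'(S)\subset\A(S)$ be the subalgebra generated by the grafts whose support is a proper subset of $S$. Let $\G(S)$ be the quotient of $\A(S)$ by the ideal that these grafts generate. Sorting grafts by support identifies $\A(T)$, as a graded vector space, with $\bigotimes_S\G(S)$, where $S$ runs over the nonempty rainbow subsets of $T$.

Filter $\A(T)$ by the sum, over all grafts, of the order of the graft times the size of its support. The differential replaces a graft by products of grafts that have the same total order and whose supports lie in its support. So it respects the filtration, and the associated graded CDGA is $\bigotimes_S\G(S)$. The filtration is finite in each order. It is also compatible with partial maps, which act on the associated graded algebra by multiplications and augmentations of the factors. By the Eilenberg--Zilber Theorem, the associated graded complex of $\HD$ is therefore quasi-isomorphic to
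\begin{equation}\label{E:Graded}
\bigotimes_{\emptyset\neq S\subset\{1,\dots,m\}}\BAR^{|S|}\big(\G(S)\big),
\end{equation}
where we view a set of colors as a rainbow set.

It remains to show that $\G(S)$ is small, which we do by induction on $|S|$. The same filtration on $\A'(S)$ has associated graded algebra $\bigotimes_{S'\subsetneq S}\G(S')$, so $\A'(S)$ is small. The algebra $\A(S)$ has finite dimensional cohomology, so it is small too. As a graded $\A'(S)$-module, $\A(S)$ is $\A'(S)\otimes\G(S)$. Filtering by the order of the second factor shows that $\BAR(\A(S),\A'(S),\R)\to\G(S)$ is a quasi-isomorphism. So $\G(S)$ is small, and hence so are \eqref{E:Graded} and $\HD$.

If $|S|=1$, then $\G(S)=\A(S)\simeq\R$. If $|S|=2$, then $\A'(S)\simeq\R$, and so $\G(S)\simeq\A(S)\simeq\Ho^*(S^{n-1})$. Thus for $m=2$ the cohomology of \eqref{E:Graded} is that of the double bar construction on $\Ho^*(S^{n-1})$, which is $\Ho^*(\Omega^2S^{n-1};\R)$.
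\end{proof}

\subsection{Failure of surjectivity}

\begin{thm}\label{T:Growth}
Let $n\geq4$ and $m\geq2$, and put $\beta(N)=\sum_{j\leq N}\dim\Ho^j(\HL_m^n;\Q)$. As $N\to\infty$,
$$
\Big(\frac1{n-2}-o(1)\Big)N\log N\leq\log\beta(N)\leq\Big(\frac1{n-3}+o(1)\Big)N\log N .
$$
The image of $I_{\HL}$ in these degrees has dimension $e^{O(N)}$. In particular, $I_{\HL}$ is not surjective in cohomology. For $m=2$ it is not surjective in degree $3n-8$.
\end{thm}

\begin{proof}
By Theorem \ref{T:Main}, we may compute with $\F$. Its order $k$ part lies in degrees between $k(n-3)$ and $k(n-2)$. The diagrams supported on the first two segments span a direct summand of $\F$. So Proposition \ref{P:Euler} gives $\beta(N)\geq|\chi_k|$ for the largest odd $k\leq N/(n-2)$, which is the lower bound.

A diagram of order $k\geq1$ has at most $2k$ vertices, and hence at most $2k^2$ possible chords. Therefore
$$
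\dim\F_k^*\leq(2k+1)^m\binom{2k^2}{k}\leq(2k+1)^m(2ek)^k.
$$
Summing over $k\leq N/(n-3)$ gives the upper bound. Only these orders contribute to $\HD$ in degrees at most $N$, so Proposition \ref{P:HD} gives the bound on the image of $I_{\HL}$.

Now let $m=2$, and write $h^d=\dim\Ho^d(\F_3^*)$. Since $\chi_3=-1$, we have $h^1\geq1+h^0$. The corresponding classes have degree $3(n-3)+1=3n-8$.

If $n$ is even, $\Ho^*(\Omega^2S^{n-1};\R)$ is an exterior algebra on one class of degree $n-3$. So $\Ho^{3n-8}(\HD)=0$, while $h^1\geq1$.

If $n$ is odd, $\Ho^*(\Omega^2S^{n-1};\R)$ is free on classes of degrees $n-3$ and $2n-5$. So $\dim\Ho^{3n-8}(\HD)\leq1$. The single chord is a nonzero class of even degree in the free algebra $\Ho^*(\F)$, so its cube is nonzero. Hence $h^0\geq1$ and $h^1\geq2$.
\end{proof}

\end{document}
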